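# On the Sample Size of Chance Constrained Programs with Convex Dependence on Independent Uncertainties

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scenario approach solves chance constrained problems from data, with a sample size proportional to Helly's dimension. Known bounds on this quantity grow with the number of decision variables or with the number of constraints. We show that neither is relevant when the $d$ components of the uncertainty are independent and the constraints are convex in the uncertainty. For arbitrary unknown marginals, $\tilde O(d/\epsilon)$ observations yield a decision with violation probability at most $\epsilon$ whose cost does not exceed the optimal cost at level $\epsilon/25$. This sample size is optimal up to logarithmic factors. The result follows from a comparison between a product measure and the product of its empirical marginals, valid for all convex sets at once. Earlier guarantees over this class required order $d^2$ observations. For $r$ affine constraints, the level $\epsilon/25$ can be replaced by any $\epsilon-\gamma$, using $\tilde O(d\epsilon\gamma^{-2}\ln 2r)$ observations, which is again nearly optimal. For Model Predictive Control with stationary independent disturbances, the number of measured trajectories then grows only polylogarithmically with the horizon.

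## 1. Introduction

Chance constraints are a standard way to trade performance against risk in control and operations research. The distribution of the uncertainty is rarely known, so decisions have to be based on observations. These are often the scarce resource: a longer computation can be paid for, while a longer record of demand or weather may not exist.

The scenario approach enforces the constraints on every observation. For programs that are convex in the decision, order $\zeta/\epsilon$ observations ensure a violation probability below $\epsilon$, where $\zeta$ is Helly's dimension [1, 2]. Discarding some of the sampled constraints adds a guarantee on the cost [3]. Helly's dimension is at most the number $n$ of decision variables. This bound has been refined using the support rank [4] and using support constraints counted a posteriori [5].

Zhang, Grammatico, Schildbach, Goulart and Lygeros [6] proposed to measure complexity in the *uncertainty space* instead. For $r$ constraints that are affine in an uncertainty of dimension $d$, they proved $\zeta\le r(d+1)$. For quadratic constraints they proved $\zeta\le rd(d+3)/2+r$. These bounds do not involve $n$, but they deteriorate when the constraints are numerous or nonlinear. This raises the question of whether a sample size that depends on $d$ alone can deliver a decision that is both safe and inexpensive.

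For arbitrary distributions it cannot, even when $d=2$ (Section 4.1). We study uncertainties with independent components, a common model in chance constrained and robust optimization [7, 8]. In this model, Cai and Daskalakis [9] showed that the probabilities of all convex sets can be estimated to within $\epsilon$ from $\tilde O(d^2/\epsilon^2)$ observations. To our knowledge, no published bound for this class is subquadratic in $d$.

We prove that $\tilde O(d/\epsilon)$ observations determine the violation probabilities of *all* convex constraints, up to a universal factor and an additive error of order $\epsilon$. No density, moment or support condition is imposed on the marginals, and no convexity is needed in the decision. For affine constraints we remove the universal factor at a cost logarithmic in $r$. A lower bound shows that both sample sizes are nearly optimal among all methods.

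Section 2 sets up the problem, and Section 3 states the results. Section 4 relates them to earlier work. Section 5 applies them to Model Predictive Control (MPC), and Section 6 concludes. The proofs are in the Appendix.

## 2. Problem Description and Technical Background

Let $\delta\in\mathbb R^d$ have distribution $\mathbb P$. Given a set $\mathcal X$, a cost $J:\mathcal X\to\mathbb R$ and a possibly vector-valued constraint function $g$, define
$$S(x):=\{\delta\in\mathbb R^d: g(x,\delta)\le0\},\qquad V(x):=\mathbb P[\delta\notin S(x)].$$
We assume that each $S(x)$ is a Borel set. The chance constrained problem is
$$\mathrm{CCP}(\epsilon):\qquad \min_{x\in\mathcal X}\ J(x)\quad\text{s.t.}\quad V(x)\le\epsilon .$$
We write $\mathcal X(\epsilon)$ for its feasible set and $J^\star(\epsilon)$ for its optimal value.

**Standing Assumption 1 (Independence).** We have $\mathbb P=\mathbb P_1\otimes\dots\otimes\mathbb P_d$ for unknown probability measures $\mathbb P_j$ on $\mathbb R$. For each $j$, a list of $N$ independent observations from $\mathbb P_j$ is available.

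A sample of $N$ independent copies of $\delta$ provides such lists. We also allow different lists to be dependent. In particular, components with the same distribution may share one list.

**Definition 1 (Product empirical measure).** Let $\hat{\mathbb P}_j$ be the empirical distribution of the $j$th list, and let $\hat{\mathbb P}:=\hat{\mathbb P}_1\otimes\dots\otimes\hat{\mathbb P}_d$. Replacing $\mathbb P$ by $\hat{\mathbb P}$ defines $\hat V(x)$, $\hat{\mathcal X}(\epsilon)$ and the problem $\widehat{\mathrm{CCP}}(\epsilon)$.

A draw from $\hat{\mathbb P}$ is obtained by picking one entry from each list independently. Throughout, $C$ denotes a universal constant. The notation $\tilde O$ hides factors polylogarithmic in $d$ and in the inverse accuracy and confidence parameters, but no dependence on $n$ or $r$.

### 2.1. Limits of Helly's dimension

Helly's dimension is the largest possible number of sampled constraints whose individual removal improves the optimal value of the scenario program. Under the usual convexity, existence and uniqueness conditions, the scenario solution belongs to $\mathcal X(\epsilon)$ with confidence $1-\beta$ once the number of scenarios reaches [2]
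$$\frac2\epsilon\Big(\zeta-1+\ln\frac1\beta\Big).\tag{1}$$

Independence does not make $\zeta$ small. Let $\delta$ be uniform on $\{-1,1\}^d$. Introduce one variable $x_v\in[d-2,d]$ and one constraint $v^\top\delta\le x_v$ for each $v\in\{-1,1\}^d$, and minimize $\sum_vx_v$. The scenario solution is violated at every vertex that has not been observed, so exponentially many observations are needed.

Recombining the observed components, as $\hat{\mathbb P}$ does, repairs this example because $\hat{\mathbb P}$ is close to $\mathbb P$ in total variation. For continuous marginals, however, the two measures are mutually singular. A general comparison must therefore use the geometry of the sets $S(x)$.

## 3. Structured Dependence on Independent Uncertainties

Our main result is the following.

**Theorem 1.** *Let $\eta,\beta\in(0,1)$ and*
$$N\ \ge\ C\,\frac d{\eta^2}\,\ln^6\!\Big(\frac{2d}\eta\Big)\ln\frac{2d}{\eta\beta}.\tag{2}$$
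*With confidence at least $1-\beta$, the inequalities*
$$\sqrt{\mathbb P(A)}\le2\sqrt{\hat{\mathbb P}(A)}+\eta,\qquad \sqrt{\hat{\mathbb P}(A)}\le2\sqrt{\mathbb P(A)}+\eta$$
*hold simultaneously for all Borel sets $A\subseteq\mathbb R^d$ whose complement is convex.*

The proof uses a simple operation on a distribution on the line: split its mass into pairs of equal atoms, and move the atoms of each pair towards each other by the same amount. If this is done in every coordinate, the probability of falling outside a convex set at most doubles, whatever the dimension.

The main work is to show that, after small perturbations, a true marginal is a *pointwise average of three* such contractions of its empirical marginal, and conversely (Lemma 3). The perturbations are measured in squared Hellinger distance, which is subadditive over coordinates. This gives the nearly linear dependence on $d$.

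### 3.1. Convex dependence on the uncertainty

**Corollary 1.** *Suppose that $S(x)$ is convex for every $x\in\mathcal X$. Let $\epsilon,\beta\in(0,1)$, and let $N$ satisfy (2) with $\eta=\sqrt\epsilon/25$, which requires $\tilde O(d/\epsilon)$ observations. With confidence at least $1-\beta$,*
$$\mathcal X(\epsilon/25)\subseteq\hat{\mathcal X}(\epsilon/5)\subseteq\mathcal X(\epsilon).\tag{3}$$
*On this event, every minimizer $\hat x$ of $\widehat{\mathrm{CCP}}(\epsilon/5)$ satisfies*
$$V(\hat x)\le\epsilon,\qquad J^\star(\epsilon)\le J(\hat x)\le J^\star(\epsilon/25).$$

*Proof.* Apply Theorem 1 to the complement of $S(x)$, and use $\frac25+\frac1{25}<\frac1{\sqrt5}$ and $\frac2{\sqrt5}+\frac1{25}<1$. ∎

The corollary covers any number of constraints that are affine or convex quadratic in $\delta$, as well as linear matrix inequalities in $\delta$. It also covers two-stage constraints such as
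$$S(x)=\{\delta:\ Wy\ge G(x)\delta+H(x)\text{ for some }y\},$$
where $S(x)$ may have exponentially many facets. The decision may be mixed-integer or infinite-dimensional.

### 3.2. Affine dependence on the uncertainty

Call a set $A\subseteq\mathbb R^d$ *unate* if, for each $j$, its indicator is either everywhere nondecreasing or everywhere nonincreasing in the $j$th coordinate. Halfspaces are unate.

**Theorem 2.** *Let $r\ge1$, $\eta,\beta\in(0,1)$ and*
$$N\ \ge\ C\,\frac d{\eta^2}\,\ln(2r)\,\ln\frac{2d}\eta\,\ln\frac{2d}{\eta\beta}.\tag{4}$$
*With confidence at least $1-\beta$, every union $A$ of $r$ unate Borel sets satisfies*
$$\Big|\sqrt{\mathbb P(A)}-\sqrt{\hat{\mathbb P}(A)}\Big|\le\eta .$$

**Corollary 2.** *Let $g(x,\delta)=G(x)\delta+H(x)\in\mathbb R^r$ with arbitrary maps $G$ and $H$, and let $0<\gamma\le\epsilon<1$. Let $N$ satisfy (4) with $\eta=\gamma/(4\sqrt\epsilon)$, which requires $\tilde O(d\epsilon\gamma^{-2}\ln2r)$ observations. With confidence at least $1-\beta$,*
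$$\mathcal X(\epsilon-\gamma)\subseteq\hat{\mathcal X}(\epsilon-\gamma/2)\subseteq\mathcal X(\epsilon).$$

*Proof.* The complement of $S(x)$ is a union of $r$ unate sets. Consecutive numbers among $\sqrt{\epsilon-\gamma}$, $\sqrt{\epsilon-\gamma/2}$ and $\sqrt\epsilon$ differ by at least $\eta$. ∎

### 3.3. Tightness of the bounds

**Proposition 1.** *Let $d$ be even and $0<\gamma\le\epsilon\le1/2$. Consider the single constraint $x^\top\delta\le0$ on*
$$\mathcal X=\{x\in\mathbb R^d:\ x\ge0,\ x_{2i-1}+x_{2i}=1\text{ for all }i\}.$$
*Suppose that a possibly randomized rule selects $\hat x\in\mathcal X$ from $N\le d\epsilon/(12288\gamma^2)$ independent copies of $\delta$. Then there is a product measure for which $\mathrm{CCP}(\epsilon-\gamma)$ is feasible, but $V(\hat x)>\epsilon$ with probability at least $1/6$.*

Thus the sample size in Corollary 2 is optimal up to logarithmic factors. Taking $\gamma=\epsilon$ shows the same for Corollary 1, even if 25 is replaced by any larger constant.

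## 4. Discussion

### 4.1. Connection to Helly's dimension

The bounds of [6] require order $rd/\epsilon$ observations for affine constraints and $rd^2/\epsilon$ for quadratic ones. Under independence, Corollary 1 reduces the affine and convex quadratic cases to $\tilde O(d/\epsilon)$.

Our results save observations, not computation, and $\widehat{\mathrm{CCP}}$ is still a chance constrained problem. Its distribution is known, however, so any sampling method can be run on it without new data. For example, suppose that (3) holds and that the conditions behind (1) hold under $\hat{\mathbb P}$. Draw synthetic scenarios from $\hat{\mathbb P}$ according to (1) at level $\epsilon/5$. The scenario solution then lies in $\hat{\mathcal X}(\epsilon/5)\subseteq\mathcal X(\epsilon)$ with confidence $1-\beta$. Helly's dimension thus determines the size of the program, while $d$ determines the amount of data.

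Independence cannot simply be dropped. Group the vertices of a regular $2m$-gon into $m$ pairs. Let a decision select one vertex from each pair, with $S(x)$ the convex hull of the selection. If $\mathbb P$ is uniform on one such selection, then $\mathrm{CCP}(0)$ is feasible. When this selection is chosen at random, every rule has expected violation probability at least $(1-N/m)/2$, since it can only guess on unobserved pairs. Here $d=2$ and $m$ is arbitrary.

### 4.2. Comparison with statistical learning theory

Convex sets have infinite Vapnik–Chervonenkis (VC) dimension for $d\ge2$, so the classical theory does not apply. The bound of [9] replaces one marginal at a time and adds up the $d$ errors. Each error is of order $N^{-1/2}$, which leads to a sample size of order $d^2$. That argument uses only the sections of the sets along axis-parallel lines. Holzman, Moran and Shlimovich [10] showed that the VC dimension of these sections characterizes uniform estimation, also for a class of distributions that extends the product measures.

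Theorem 1 uses convexity in all directions. Its conclusion holds up to a constant factor, whereas that of [9] has a purely additive error. Theorem 2 has no such factor.

Guo, Huang, Tang and Zhang [11] obtained nearly linear sample sizes for the product empirical measure in two settings: marginals with a bounded number of atoms, and problems with a monotonicity property. The second setting is the closest precursor of Theorem 2 with $r=1$. Neither covers general convex sets or polyhedra under arbitrary marginals.

### 4.3. Connection to other results

Margellos, Goulart and Lygeros [12] enclose the observations in a box and then solve a robust problem. This gives feasibility from order $d/\epsilon$ observations, even without independence, but no cost bound like that of Corollary 1. Consider minimizing $x$ subject to $\sum_j\delta_j\le x$, with $\delta$ uniform on $[-1,1]^d$. Every box of probability at least $1-\epsilon$ gives a cost of at least $(1-2\epsilon)d$. By Hoeffding's inequality, Corollary 1 gives at most $\sqrt{2d\ln(25/\epsilon)}$.

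Our proofs use several known ideas.

- The discretization in Lemma 1 follows [9, 13].
- Lemma 2 is a form of the contraction principle obtained from Lévy's reflection argument [14].
- Perturbing a marginal slightly to obtain stochastic dominance comes from [15, 11].
- The telescoping step in Theorem 2 adapts Kane's bound on the average sensitivity of intersections of halfspaces [16].
- Proposition 1 is an instance of Assouad's method.

The main new ingredient is Lemma 3.

## 5. Randomized Model Predictive Control of Chance Constrained Systems

As in [6], consider the system and the affine disturbance feedback
$$x_{k+1}=Ax_k+Bu_k+E\delta_k,\qquad u_k=h_k+\sum_{j<k}M_{k,j}\delta_j,$$
over a horizon $T$, with $u_k\in\mathbb R^{n_u}$ and $\delta_k\in\mathbb R^{n_\delta}$. Assume that the $\delta_k$ are i.i.d. and have independent components. The chance constraints may concern a single stage, $\mathbb P[x_k\in\mathbb X]\ge1-\epsilon$, or the whole horizon, $\mathbb P[x_1,\dots,x_T\in\mathbb X]\ge1-\epsilon$.

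**Corollary 3.** *One disturbance record of length $\tilde O(Tn_\delta/\epsilon)$ ensures (3) with confidence at least $1-\beta$. This holds simultaneously for all initial states, all closed convex sets $\mathbb X$ and both types of chance constraint.*

*Proof.* The trajectory is affine in $(\delta_0,\dots,\delta_{T-1})$, so each constraint defines a convex set in dimension $d=Tn_\delta$. The same record supplies the lists for every stage, and the event in Theorem 1 covers all convex Borel sets. ∎

### 5.1. Comparison of sample sizes

Table 1 counts measured disturbance vectors when $\mathbb X$ is described by $n_f$ linear inequalities. One scenario consists of $T$ such vectors.

| Bound | Constraint at stage $T$ | Joint constraint |
|---|---|---|
| Standard [1] | $n_un_\delta T^3/\epsilon$ | $n_un_\delta T^3/\epsilon$ |
| Structured [6] | $n_fn_\delta T^2/\epsilon$ | $n_fn_\delta T^3/\epsilon$ |
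| Product measures [9], one record | $n_\delta^2T^2/\epsilon^2$ | $n_\delta^2T^2/\epsilon^2$ |
| Corollary 3 | $n_\delta T/\epsilon$ | $n_\delta T/\epsilon$ |

*Table 1. Sufficient amounts of data, up to constants and logarithmic factors. The first two rows do not require independence within a scenario.*

### 5.2. Inventory control example

The inventory model of [6] has a scalar i.i.d. demand uncertainty and one lower bound on the stock at each stage. Requiring all these bounds jointly gives $d=r=T$. The sum of the row bounds in [6] is then of order $T^2$, so (1) asks for order $T^2/\epsilon$ demand trajectories.

By Corollary 2, the equivalent of $\tilde O(1/\epsilon)$ trajectories suffices for feasibility at level $\epsilon$ and, for any given cost function, a cost of at most $J^\star(0.99\epsilon)$. The constants have not been optimized, and this comparison concerns growth rates only.

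## 6. Conclusion

For independent uncertainties that enter convexly, the amount of data needed for chance constrained optimization is $d/\epsilon$ up to logarithmic factors, if a constant slack in the violation level is allowed. The numbers of decision variables and constraints play no role. For affine constraints the slack can be made arbitrarily small, with only logarithmic dependence on their number. We leave open whether the factor 2 in Theorem 1 can be reduced to 1 for all convex sets with a nearly linear sample size.

## Appendix A. Proofs

Write $[K]=\{1,\dots,K\}$. For finitely supported distributions, let $\mathsf H(\mu,\nu)=\|\sqrt\mu-\sqrt\nu\|_2$ be the Hellinger distance. It does not increase under mappings, and it bounds the total variation distance. We also use the standard facts
$$\big|\sqrt{\mu(A)}-\sqrt{\nu(A)}\big|\le\mathsf H(\mu,\nu),\qquad \mathsf H^2\Big(\bigotimes_j\mu_j,\bigotimes_j\nu_j\Big)\le\sum_j\mathsf H^2(\mu_j,\nu_j),\tag{5}$$
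$$\mathsf H^2(\mu,\nu)\le\|\mu-\nu\|_1,\qquad \mathsf H^2(\mu,\nu)\le\sum_k\frac{(\mu_k-\nu_k)^2}{\nu_k}.\tag{6}$$

Two probability vectors $p,q$ on $[K]$ are *$\theta$-close* if their entries lie in $[\frac1{2K},\frac3{2K}]$ and
$$\Big|\sum_{k\in I}(p_k-q_k)\Big|\le\frac\theta K\sqrt{|I|}\qquad\text{for every interval }I\subseteq[K].\tag{7}$$
This relation is symmetric. Given points $a_1\le\dots\le a_K$, we write $p^a$ for the distribution that places mass $p_k$ at $a_k$.

We first prove three lemmas and then the results of Section 3.

### Discretization

**Lemma 1.** *Let $0<\theta\le1/2$ and $N\ge3K\theta^{-2}\ln(2dK^2/\beta)$. With probability at least $1-\beta$, there are nondecreasing sequences $a_j\in\mathbb R^K$ and $\theta$-close vectors $p_j,q_j$, for $j\in[d]$, with the following property. The measures $\mu=\bigotimes_jp_j^{a_j}$ and $\nu=\bigotimes_jq_j^{a_j}$ satisfy*
$$|\mathbb P(A)-\mu(A)|\le3d/K,\qquad|\hat{\mathbb P}(A)-\nu(A)|\le3d/K$$
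*for every Borel set $A$ whose complement meets each axis-parallel line in a possibly empty interval.*

*Proof.* Let $\phi_j$ be the quantile function of $\mathbb P_j$. We may represent the $j$th list as the image under $\phi_j$ of $N$ independent uniform variables on $(0,1)$, using auxiliary randomization at atoms. Divide $(0,1)$ into $K$ equal cells. Let $a_{jk}$ be the value of $\phi_j$ at the midpoint of cell $k$. Put $p_{jk}=1/K$, and let $q_{jk}$ be the fraction of the uniform variables that fall in cell $k$.

By Chernoff's bound, (7) fails for a given $j$ and $I$ with probability at most $2\exp(-\theta^2N/(3K))$. A union bound over at most $dK^2$ choices shows that (7) holds for all of them with probability at least $1-\beta$. The bounds on the entries follow from (7) with $|I|=1$.

Both $\mathbb P$ and $\hat{\mathbb P}$ are images of product measures on $(0,1)^d$ under $(\phi_1,\dots,\phi_d)$. Since each $\phi_j$ is monotone, the preimage of the complement of $A$ also has intervals as its axis-parallel sections. Round the coordinates to cell midpoints one at a time. Given the other coordinates, membership can change only if the current coordinate lies in a cell that is split by the section. There are at most two such cells, and their total mass is at most $3/K$. Summing over the coordinates proves the claim. ∎

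### Pair contractions

Let $\Omega$ be a finite set and $y:\Omega\to\mathbb R$. A *pair contraction* of $y$ is obtained as follows. Choose disjoint pairs in $\Omega$. Move the two values of each pair towards each other by equal amounts, at most as far as their midpoint. The amount may depend on the pair. Unpaired values stay fixed.

**Lemma 2.** *For $j\in[d]$, let $y_j'$ be a pair contraction of $y_j:\Omega_j\to\mathbb R$. Let $\omega_j\in\Omega_j$ be independent and uniform, and put $Y=(y_j(\omega_j))_j$ and $Y'=(y'_j(\omega_j))_j$. For every convex set $S$,*
$$\Pr[Y\in S,\ Y'\notin S]\le\Pr[Y\notin S].$$

*Proof.* Condition on the pair or singleton that contains each $\omega_j$. Then
$$Y_j=m_j+\xi_j\rho_j,\qquad Y'_j=m_j+(1-\lambda_j)\xi_j\rho_j,$$
where $m_j$, $\rho_j$ and $\lambda_j\in[0,1]$ are fixed and the $\xi_j$ are independent uniform signs. For a singleton, $\rho_j=0$.

Order the coordinates so that $\lambda_1\le\dots\le\lambda_d$, and set $\lambda_0=0$ and $\lambda_{d+1}=1$. Let $e_j$ be the unit vectors and $W_k=m+\sum_{j\le k}\xi_j\rho_je_j$. Then
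$$Y'=\sum_{k=0}^d(\lambda_{k+1}-\lambda_k)W_k$$
is a convex combination. If $Y'\notin S$, there is therefore a first $k$ with $W_k\notin S$.

Reverse the signs $\xi_{k+1},\dots,\xi_d$. This preserves the first index $k$, so the operation is injective. It turns $Y$ into a point $Y^*$ with $W_k=(Y+Y^*)/2$. If $Y\in S$, convexity forces $Y^*\notin S$. We have thus injected the first event into the second. ∎

### Three contractions suffice

For $K=2^\kappa$, let $h$ be the power of two in $[1000\kappa^2,2000\kappa^2)$, and set
$$b=2h\kappa,\qquad\theta_K=\frac1{52b}.$$
Thus $1/\theta_K=O(\kappa^3)$.

**Lemma 3.** *There is a universal $K_0$ such that the following holds for $K=2^\kappa\ge K_0$. Let $p,q$ be $\theta_K$-close, and let $a_1\le\dots\le a_K$ be arbitrary. Then there are a finite set $\Omega$, a function $y:\Omega\to\mathbb R$ and pair contractions $y^1,y^2,y^3$ of $y$ such that, with $z=(y^1+y^2+y^3)/3$,*
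$$\mathsf H(\operatorname{law}y,\ q^a)\le K^{-1/2},\qquad\mathsf H(\operatorname{law}z,\ p^a)\le K^{-1/2}.$$
*The laws are taken under the uniform distribution on $\Omega$.*

*Proof.* We transport $q$ to $p$, up to small perturbations, by moving a small fraction of the mass. In a contraction, every displacement must be balanced by an opposite displacement of a sufficiently distant partner. We pass these opposite displacements along binary trees until they add up to an exact jump between two of the points $a_k$.

Put $\sigma=\theta_K/K$ and $Q=K^3$. Choose $K_0\ge4$ so that $K\ge K_0$ implies
$$b\le K,\qquad\sigma Q\ge\sqrt K.\tag{8}$$
We call the elements of $[K]$ *cells*. The *length* of an interval $I\subseteq[K]$ is $a_{\max I}-a_{\min I}$, and all distances are measured between the points $a_k$.

*Step 1: Partition into blocks.* The first generation is the partition of $[K]$ into $2h$ intervals of equal cardinality. Given a generation of $2h$ intervals of cardinality $s$, proceed as follows.

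- If $s=1$, declare all its intervals to be *blocks* and stop.
- Otherwise, call $h$ intervals of greatest length *long*, and declare the other $h$ to be blocks. The halves of the long intervals form the next generation.

The blocks partition $[K]$. There are at most $\kappa$ generations, and hence at most $b$ blocks.

A block of positive length has at least $h/2$ long intervals of its own generation on one of its sides. Each has the same cardinality as the block and at least the same length. We describe the construction for a block that has them on its right. For the other blocks of positive length, exchange left and right. Blocks of length zero are treated as facing right.

*Step 2: Transport in one direction within each block.* Number the cells of a block from $1$ to $s$. For $0\le k\le s$, define
$$D(k)=\sum_{i\le k}(q_i-p_i),\qquad G(k)=\min\big\{\sigma\sqrt k,\ \sigma\sqrt{s-k}-D(s)\big\}.$$
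By (7), the function $F=D+G$ satisfies $F(0)=F(s)=0$ and $0\le F\le2\sigma\sqrt s$. Moreover,
$$|G(k)-G(k-1)|\le\frac\sigma{\sqrt{\min\{k,s+1-k\}}},\qquad\sum_{k=1}^s\big(G(k)-G(k-1)\big)^2\le4\sigma^2\kappa.\tag{9}$$
Set $q'_k=q_k+G(k)-G(k-1)$ on every block. Then $q'$ is a probability vector with the same mass as $p$ on each block, and $F$ gives the partial sums of $q'-p$ within the block.

Round the partial sums of $p$ and $q'$ over $[K]$ down to multiples of $1/Q$. Call the resulting vectors $p^\circ$ and $q^\circ$. Rounding preserves equalities and weak inequalities between partial sums. It changes each entry by less than $1/Q\le\sigma/\sqrt K$. Hence the partial sums $F^\circ$ of $q^\circ-p^\circ$ within a block satisfy $F^\circ(s)=0$ and $0\le F^\circ\le3\sigma\sqrt s$. Also,
$$|q_k^\circ-p_k^\circ|\le4\sigma,\quad q^\circ_k\ge\frac1{4K},\quad\|p^\circ-p\|_2\le\sigma,\quad\|q^\circ-q\|_2\le2\sigma\sqrt{\kappa b}+\sigma\le3b\sigma.\tag{10}$$

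Let $\Omega$ consist of $Q$ *tokens*, with $Qq_k^\circ$ of them in cell $k$, and let $y=a_k$ on the tokens of cell $k$. In each cell, designate $Q(q_k^\circ-p_k^\circ)_+\le4\sigma Q$ tokens as *movers*, and create $Q(p_k^\circ-q_k^\circ)_+$ vacancies.

Within each block, assign the $i$th mover from the left to the $i$th vacancy from the left. Since $F^\circ\ge0$, no mover has to go left. Its *demand* is the distance to its vacancy. If all movers went to their vacancies, the distribution over the cells would become $p^\circ$.

In a block of length $\ell$, each demand is at most $\ell$. Exactly $QF^\circ(k)$ movers cross the gap after the $k$th cell. The total demand $\Theta$ of the block therefore satisfies
$$\Theta\le3\sigma Q\sqrt s\,\ell\le Q\ell.\tag{11}$$
Steps 3 and 4 are carried out for each block with $\Theta>0$.

*Step 3: Well separated intervals.* List $h/2$ long intervals to the right of the block in increasing order, and group them into $\lfloor h/6\rfloor\ge166\kappa^2$ consecutive triples. The *span* of a triple is the distance from its first cell to its last cell.

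The quantity $\min\{\text{span},Q\ell\}$ lies in $[\ell,2^{3\kappa}\ell]$. This range is covered by $3\kappa+1\le4\kappa$ intervals of the form $[R,2R)$. Hence, for some $R>0$, at least $39\kappa$ triples satisfy
$$R\le\min\{\text{span},Q\ell\}<2R.\tag{12}$$
Put $\tau=3\kappa$, and let $\Gamma_i$ be the $(13i)$th of these triples, for $i\in[\tau]$. Twelve triples of span at least $R$ lie between any two consecutive members of the sequence
$$\text{block},\ \Gamma_1,\ \dots,\ \Gamma_\tau .$$
Consecutive members are therefore at distance at least $12R$.

*Step 4: Trees.* For $t=1,2,\dots$, let $u_t$ and $v_t$ be the cells of rank $t$ modulo $s$ in the first and third interval of $\Gamma_\tau$, respectively. Put $L_t=a_{v_t}-a_{u_t}$. The second interval lies between these two cells, so $\ell\le L_t\le\operatorname{span}(\Gamma_\tau)$.

Lay the positive demands end to end on a segment of length $\Theta$. Cut this segment into consecutive *pieces* of lengths $L_1,L_2,\dots$, where the last piece may be shorter. By (8), (11) and (12):

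- there are at most $\Theta/\ell+1\le4\sigma Q\sqrt s$ pieces;
- every piece is shorter than $2R$;
- every demand overlaps at most two pieces in positive length.

For piece $t$, build a tree whose nodes are tokens. Level $0$ consists of the movers whose demands overlap the piece in positive length. For $i=1,\dots,\tau$, group the nodes of level $i-1$ into pairs, with possibly one singleton, and give each group a parent on level $i$. Level $0$ has at most $Q=2^\tau$ nodes, so level $\tau$ consists of a single *root*.

The root is taken from cell $v_t$. For $1\le i<\tau$, the nodes of level $i$ in all trees of the block are spread evenly over the $s$ cells of the first interval of $\Gamma_i$. The *weight* of an edge is the length of the part of the piece covered by the demands of the movers below that edge. Thus every edge has weight less than $2R$, and it joins a child to a parent at least $12R$ further right.

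We require all nodes of positive level, over all trees and all blocks, to be distinct tokens that are not movers. There are enough tokens for this. A block has at most $4\sigma Qs$ movers, and hence at most $8\sigma Qs$ nodes on each level. For $1\le i<\tau$ it therefore uses at most $8\sigma Q+1\le9\sigma Q$ tokens per cell of $\Gamma_i$. Its number of roots per cell of $\Gamma_\tau$ is at most
$$4\sigma Q/\sqrt s+1\le5\sigma Q/\sqrt s.\tag{13}$$
The $\Gamma_i$ of a block are disjoint. Including the movers, each cell must therefore supply at most
$$(4+9b)\sigma Q\le13b\sigma Q=\frac Q{4K}$$
tokens, and by (10) it contains that many.

*Step 5: The contractions.* Consider the union of all trees. It is bipartite by the parity of the level. Movers have degree at most two, and all other nodes have degree at most three. By König's edge colouring theorem, the edges of a bipartite graph of maximum degree at most three can be partitioned into three matchings.

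Define $y^i$ by moving the two ends of every edge in the $i$th matching towards each other, each by three times the weight of the edge. This amount is less than $6R$, and the ends are at least $12R$ apart. Hence $y^i$ is a pair contraction of $y$.

In the average $z$, each edge moves the child to the right and the parent to the left by its weight. This has the following effects.

- Every mover advances by exactly its demand and reaches its vacancy.
- Every node of level $1,\dots,\tau-1$ stays in place, since the weight of its parent edge is the sum of the weights of its child edges.
- The root of piece $t$ moves from $a_{v_t}$ to $a_{u_t}$, except possibly for the last piece of each block.
- All other tokens stay in place.

*Step 6: The laws.* Let $p^*$ be the distribution over the cells that results if the last root of each block also jumps from $v_t$ to $u_t$. By (13), the roots of one block change at most $2s$ entries of $p^\circ$, each by at most $5\sigma/\sqrt s$. This change has Euclidean norm less than $8\sigma$. With (10), we obtain $\|p^*-p\|_2\le9b\sigma$. By (6),
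$$\mathsf H^2(p^*,p)\le2K(9b\sigma)^2=\frac{162}{52^2K}<\frac1{16K}.$$
The function $z$ differs from this configuration on at most $b$ tokens. By (6) and (8), this contributes a squared Hellinger distance of at most $2b/Q\le2/K^2$. Therefore
$$\mathsf H(\operatorname{law}z,\ p^a)\le\frac1{4\sqrt K}+\frac{\sqrt2}K\le\frac1{\sqrt K}.$$
Finally, (6) and (10) give $\mathsf H^2(\operatorname{law}y,\ q^a)\le2K(3b\sigma)^2\le1/K$. ∎

### Proof of Theorem 1

Let $K$ be the least power of two with $K\ge\max\{K_0,81d/\eta^2\}$. For large enough $C$, condition (2) implies the hypothesis of Lemma 1 with $\theta=\theta_K$. We work on the event of that lemma.

Apply Lemma 3 in each coordinate, and choose one token per coordinate independently and uniformly. This gives random vectors $Y,Y^1,Y^2,Y^3$ and $Z=(Y^1+Y^2+Y^3)/3$.

Let $A$ have a convex complement. If $Z\in A$, then some $Y^i$ lies in $A$. By Lemma 2,
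$$\Pr[Z\in A]\le\Pr[Y\in A]+\sum_{i=1}^3\Pr[Y\notin A,\ Y^i\in A]\le4\Pr[Y\in A].$$
By (5), the laws of $Z$ and $Y$ are within Hellinger distance $\sqrt{d/K}$ of $\mu$ and $\nu$, respectively. Hence
$$\sqrt{\mu(A)}\le2\sqrt{\nu(A)}+3\sqrt{d/K}.$$
Lemma 1 and the inequality $|\sqrt u-\sqrt v|\le\sqrt{|u-v|}$ now give
$$\sqrt{\mathbb P(A)}\le2\sqrt{\hat{\mathbb P}(A)}+(3+3\sqrt3)\sqrt{d/K}\le2\sqrt{\hat{\mathbb P}(A)}+\eta .$$
Since closeness is symmetric, exchanging $p_j$ and $q_j$ proves the second inequality. ∎

### Proof of Theorem 2

Let $K=2^\kappa$ be the least power of two with $K\ge48d/\eta^2$. Put $\theta=c/\sqrt{\kappa\ln2r}$ for a small universal constant $c\in(0,1/2]$, and let $\sigma=\theta/K$. By (4), Lemma 1 applies, and we work on its event.

Let $A=A_1\cup\dots\cup A_r$ with unate sets $A_i$. The axis-parallel sections of the complement of $A$ are intervals. The two discretization errors therefore contribute at most $2\sqrt{3d/K}\le\eta/2$, and it remains to show
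$$\big|\sqrt{\mu(A)}-\sqrt{\nu(A)}\big|\le\eta/2 .$$
Pull the sets back to $[K]^d$, where they remain unate. Choose $s_{ij}=1$ if the indicator of $A_i$ is nondecreasing in coordinate $j$, and $s_{ij}=-1$ otherwise.

For $t\in[0,1]$, let $X\in[K]^d$ have independent coordinates with laws $p^t_j=(1-t)p_j+tq_j$, and put $v(t)=\Pr[X\in A]$. For $f:[K]^d\to\mathbb R$, let $\nabla_{jk}f$ be the change in $f(X)$ when the $j$th coordinate is set to $k+1$ instead of $k$.

By (7), the $k$th partial sum of $q_j-p_j$ has absolute value at most $G(k):=\sigma\sqrt{\min\{k,K-k\}}$. Differentiating and summing by parts, we obtain
$$|v'(t)|\le\sum_{j=1}^d\sum_{k=1}^{K-1}G(k)\,\mathbb E\,|\nabla_{jk}\mathbf 1_A| .$$

Let $U_i=A_1\cup\dots\cup A_i$, with $U_0=\varnothing$, and let $f_i=\mathbf 1_{U_i}-\mathbf 1_{U_{i-1}}$. Along a step in coordinate $j$ in direction $s_{ij}$, the indicator of $U_i$ can decrease only if that of $U_{i-1}$ does. Consequently,
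$$|\nabla_{jk}\mathbf 1_{U_i}|-|\nabla_{jk}\mathbf 1_{U_{i-1}}|\le s_{ij}\nabla_{jk}f_i .$$
Sum over $i$, and sum by parts again using $G(0)=G(K)=0$. This yields
$$|v'(t)|\le\sum_{i=1}^r\mathbb E\Big[f_i(X)\sum_js_{ij}\xi_j\Big],\qquad\xi_j:=\frac{G(X_j-1)-G(X_j)}{p^t_j(X_j)} .$$
The $\xi_j$ are independent and centered. The estimate in (9) also applies to the present $G$, so $\mathbb E\xi_j^2\le2K\cdot4\sigma^2\kappa=8\theta^2\kappa/K$.

Nemirovski's inequality [17] states that independent centered random vectors $W_j\in\mathbb R^r$ satisfy
$$\mathbb E\Big\|\sum_jW_j\Big\|_\infty^2\le C_0\ln(2r)\sum_j\mathbb E\|W_j\|_\infty^2$$
for a universal $C_0$. Apply it to $W_j=(s_{ij}\xi_j)_{i\le r}$. Since $f_i\ge0$ and $\sum_if_i=\mathbf 1_A$, the Cauchy–Schwarz inequality gives
$$|v'(t)|\le\mathbb E\Big[\mathbf 1_A(X)\,\Big\|\sum_jW_j\Big\|_\infty\Big]\le c\sqrt{8C_0d/K}\,\sqrt{v(t)} .$$
Integrate the derivative of $\sqrt{v(t)+\alpha}$ and let $\alpha\downarrow0$. Then $|\sqrt{v(1)}-\sqrt{v(0)}|\le c\sqrt{2C_0d/K}$, which is at most $\eta/2$ for small enough $c$. ∎

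### Proof of Proposition 1

Let $m=d/2$, and define $p_-<p_+$ by
$$(1-p_-)^m=1-\epsilon+\gamma,\qquad1-p_+=(1-p_-)e^{-8\gamma/m}.$$
In each pair $(2i-1,2i)$, choose one *low* coordinate independently and uniformly. Give it the Bernoulli distribution with parameter $p_-$, and give the other coordinate the parameter $p_+$. The decision supported on the low coordinates has violation probability $\epsilon-\gamma$.

We have $p_+\ge1-e^{-\epsilon/m}\ge\epsilon/(2m)$, as well as $1-p_-\ge1/2$ and $p_+-p_-\le8\gamma/m$. The squared Hellinger distance between the two Bernoulli laws is therefore at most
$$(p_+-p_-)^2\Big(\frac1{p_+}+\frac1{1-p_-}\Big)\le\frac{192\gamma^2}{m\epsilon}.$$
By (5), the two possible laws of the $2N$ observations of one pair have squared Hellinger distance at most $384N\gamma^2/(m\epsilon)\le1/16$. Their total variation distance is thus at most $1/4$. The other pairs carry no information about this pair. Every guess of its low coordinate is therefore wrong with probability at least $3/8$.

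Take as the guess the first coordinate of the pair at which $\hat x$ is positive. The number of wrong guesses is at most $m$ and has mean at least $3m/8$. It is therefore at least $m/4$ with probability at least $1/6$. In that case,
$$1-V(\hat x)\le(1-\epsilon+\gamma)e^{-2\gamma}\le(1-\epsilon)(1+2\gamma)e^{-2\gamma}<1-\epsilon .$$
The failure probability is at least $1/6$ on average over the choice of low coordinates, and hence for some fixed choice. ∎
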